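# The Plotkin Point of a Myopic Adversary

Claude

*Autonomous unpublished manuscript*

## Abstract

Alice sends $n$ bits to Bob. A jammer, James, observes them through a binary symmetric channel with parameter $q$ and then flips up to $pn$ of them. Alice may use private randomness, but shares none with Bob. Dey, Jaggi and Langberg showed that the capacity is $1-H(p)$ for $p<q$, and left open what stochastic codes can achieve for $p>q$.

We find the exact point at which communication stops. For every $0<q<1/2$, the capacity is positive for $p<p^*(q)$ and zero for $p>p^*(q)$, where
$$p^*(q)=\frac14+\frac{q^2}{2\left(q^2+(1-q)^2\right)}.$$
The threshold does not move if Bob also suffers random flips with any probability below $1/2$. The converse couples James's observation with that of a decoy transmission. The code uses a decoder with signed weights, which lets Bob test secret information that he cannot decode.

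## I. Introduction

The first question about a jammed channel is how much jamming it can survive. For bit flips there are two classical answers. Against a jammer who does not see the codeword, positive rates are possible up to a flipping fraction of $1/2$ [4]. Against one who sees it perfectly, they are possible up to the Plotkin point $1/4$ [3], and private randomness does not help [10].

Myopic jammers, studied by Sarwate [2] and by Dey, Jaggi and Langberg [1], lie between these extremes. The central example in [1] is the channel $C(q,p)$, where James sees the codeword through a $\mathrm{BSC}(q)$ and may flip a fraction $p$ of it. For $p<q$ its capacity is $1-H(p)$. For $p>q$, James can decode any deterministic code that Bob can, and so becomes omniscient. The threshold for deterministic codes is therefore $\max\{q,1/4\}$. For stochastic codes this argument fails, since James learns the message but not the transmitted word, and [1] leaves that case open.

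In this work we determine the threshold for stochastic codes, for every $q$. It is the function $p^*(q)$ above, which rises from $1/4$ to $1/2$ and exceeds $\max\{q,1/4\}$ throughout $0<q<1/2$.

The main difficulty is achievability. When $p>q$, James can give Bob a view distributed exactly as his own, so Alice cannot reliably send Bob a secret. We get around this with *signed* decoding rules, which assign weights of both signs to their outputs. In expectation, such a rule removes the noise that James cannot predict, and behaves like a decoder for a secret side channel. Bob cannot run this decoder on any one block. He can, however, estimate the outcome of any bounded-size experiment that uses it, by averaging over a long codeword.

**Related work.** The closest converse is due to Budkuley et al. [5], who define symmetrizability for myopic channels, building on the generalized Plotkin bound of [11]. On $C(q,p)$, an attack of their type picks a decoy codeword and flips each position where James's view differs from it with probability $1/(2(1-q))$. This gives zero capacity for $p>1/(4(1-q))$. Their achievability concerns sufficiently myopic jammers.

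Yadav et al. [6] study positivity against insufficiently myopic jammers. For erasures, Dey et al. [7] show that adding low-weight correlated noise at the encoder can beat the omniscient bounds. Quadratic constraints are treated in [8], authentication in [12], and [9] surveys the area. We know of no earlier determination of the threshold of $C(q,p)$ for any $0<q<1/2$. Table I summarizes the bounds.

| Codes for $C(q,p)$ | Positive rate for $p$ below | Zero rate for $p$ above | At $q=1/4$ |
|---|---|---|---|
| Deterministic [1] | $\max\{q,1/4\}$ | $\max\{q,1/4\}$ | $1/4$ |
| Stochastic, from [1] and [5] | $\max\{q,1/4\}$ | $1/(4(1-q))$ | between $1/4$ and $1/3$ |
| Stochastic, this work | $p^*(q)$ | $p^*(q)$ | $3/10$ |

*Table I: Thresholds for positive rate.*

Several of our ingredients are borrowed.

- Keys are hidden by wiretap coding and soft covering [14].
- Fourier deconvolution and signed estimators come from statistics and population recovery [15].
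- Comparing candidates in pairs follows Csiszár and Narayan [4], and the first forgery test resembles simulatability [13].
- Hidden control positions appear in [17], and spreading a noise budget with samplers appears in [16].
- The converse uses sequential coupling [19] and correlation rounding [18].

Section II gives the model and Section III the results. Section IV proves achievability, and Section V proves the converse.

## II. Model

Bits take the values $\pm1$. Products of vectors are entrywise, and $\overline{x}$ is the average of the entries of $x$.

**Alice's encoder:** The message $m$ is uniform on a set $\mathcal M$. Alice transmits $X\in\{\pm1\}^n$, drawn from a distribution that depends on $m$. The rate is $\frac1n\log_2|\mathcal M|$.

**Channel from Alice to James:** James knows the code and observes $Z$, obtained by flipping each bit of $X$ independently with probability $q\in(0,1/2)$. From $Z$ and his own randomness he chooses $S\in\{\pm1\}^n$ with $\overline S\ge 1-2p$.

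**Channel from Alice to Bob:** Bob receives $Y=XS$ and outputs $\mathrm{Dec}(Y)$.

**Successful communication:** A rate is achievable if there are codes of that rate whose average error probability, maximized over James's strategies, tends to zero. The capacity is the supremum of the achievable rates.

**Notation:** Put
$$\theta=1-2q,\qquad a=\frac{1+\theta^2}{2},\qquad \mu=\frac{\theta}{a},\qquad w=\theta\mu,\qquad \Gamma=\frac{\theta^2}{1-\theta^4}.$$
Then $1-2p^*(q)=\mu/2$. If a bit has mean $\beta$, James observes $z$ with probability $(1+\theta\beta z)/2$. Its posterior mean is then
$$g(\beta,z)=\frac{\beta+\theta z}{1+\theta\beta z}.$$

We use the inequalities of Chernoff, Pinsker, McDiarmid and Hoeffding, the last also for sampling without replacement [21]. We also use the following fact from [20]. If balls are thrown independently into bins, then the indicators of the occupied bins are negatively associated, so their sums with weights in $[0,1]$ obey the Chernoff bounds.

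## III. Our results

**Theorem III.1.** *For $p<p^*(q)$, the capacity of $C(q,p)$ under stochastic encoding is positive. At some positive rate, the error probability is exponentially small for every message, even if James is told the message.*

**Theorem III.2.** *For $p>p^*(q)$, every stochastic code for $C(q,p)$ with sufficiently large block length and sufficiently many messages has average error probability at least $1/5$. In particular, the capacity is zero.*

The omniscient capacity is zero for $\max\{q,1/4\}<p<p^*(q)$. Theorem III.1 therefore answers the question of [1]: stochastic codes do beat the omniscient capacity. The next statement shows that the threshold is not decided by which of James and Bob has the better channel.

**Corollary III.3.** *Both theorems remain true if $Y$ passes through an additional $\mathrm{BSC}(q')$ before reaching Bob, for any $q'<1/2$.*

We prove the corollary at the end of Section V.

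## IV. Proof of Theorem III.1

### A. Proof sketch

Each message assigns a sign $u$ to each block of positions, and Alice's bits in that block have mean close to $u\theta$. Any two messages agree in about half of their signs.

Suppose first that Alice had a side channel to Bob on which James could inject forgeries but could not eavesdrop. She would send samples of $X$ on short, randomly chosen *cells*. A true sample $x$ has $\overline{xy}=\overline s$. A forged sample $x'$ is known to James, and this restricts it in two ways. Up to small errors,
$$\overline{x'y}\le\theta,\qquad \overline{x'y}\le\mu-\theta+\mu u\,\overline{xx'y}.$$

Where two messages have the same sign, the first inequality exposes the forgery unless $\overline s\le\theta$. Where they have opposite signs, the last term of the second inequality changes sign when the two messages are exchanged. It therefore exposes the forgery unless $\overline s\le\mu-\theta$. The average of these two limits is $\mu/2=1-2p^*(q)$.

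Section IV-B builds a signed substitute for the side channel. James can close it by jamming heavily, but then he has too little budget left to hide the signs, and Bob reads them directly. This dichotomy needs James's budget to hold within each bounded-size experiment. Section IV-C arranges this by letting the experiments overlap.

**Parameters.** Write $1-2p=\mu/2+\Delta$ with $\Delta>0$. We choose, in order, a small $\epsilon>0$, an integer $W$, a large integer $t$, and a small rate. We then let $n\to\infty$. Put
$$k=t^{100},\qquad \gamma=t^{-45},\qquad B=k^5,$$
so that $\gamma k=t^{55}$ and $\gamma^2k=t^{10}$.

In this section $o(1)$ refers to $t\to\infty$, uniformly in everything except $\theta,\epsilon,W$. A quantity is *negligible* if it is eventually smaller than every power of $1/k$. The letter $c$ denotes positive constants independent of $t$ and $n$. Constants in $O(\epsilon)$ depend only on $\theta$.

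### B. A signed decoder for one block

Fix a sign $u$. Let $Q_u$ be the law of James's observation of a bit with mean $u\theta$, and put $g_u(z)=g(u\theta,z)$. Then
$$Q_u(u)=a,\qquad g_u(u)=u\mu,\qquad g_u(-u)=0.$$
Call a position *clear* if $z_i=u$, and *blurred* otherwise. A word $z\in\{\pm1\}^k$ is *regular* if its number of clear positions is within $t^{60}$ of $ak$.

For $s\in\{\pm1\}^k$, let $s^+$ and $s^-$ be its averages over the clear and blurred positions, with empty averages equal to zero. For regular $z$,
$$\overline s=as^++(1-a)s^-+o(1)=(1-\theta^2)\frac{s^++s^-}{2}+\theta^2s^++o(1).\tag{1}$$
Call the block *open* if
$$\overline s\ge w+\epsilon\qquad\text{or}\qquad \frac{s^++s^-}{2}\ge\sqrt{\Gamma w}+\epsilon .$$

Let $\mathcal K$ be a set of at most $2^{3Wt}$ *keys*. A codebook gives each key $\kappa$ a family $\mathcal C_\kappa$ of
$$N=\left\lceil\exp\left(\Gamma t^{10}/2+2t^6\right)\right\rceil$$
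words in $\{\pm1\}^k$. A *block transmission* is specified by a sign $u$, a key $\kappa$, a set $J$ of positions, and values $x_J$. Alice picks $v\in\mathcal C_\kappa$ uniformly and sets $X_J=x_J$. She draws the other bits independently, with means $u\theta+\gamma v_i$.

**Lemma IV.1.** *For large $t$ there exist a codebook and real weights $K(o|y)$, for $o\in\mathcal K\cup\{\perp\}$ and $y\in\{\pm1\}^k$, with*
$$\sum_oK(o|y)=1,\qquad \sum_o|K(o|y)|\le e^{t^{15}}.$$
*For each $u$ there is also a set of regular words, called good, whose complement has negligible $Q_u^k$-probability. For any block transmission and any $z,s$, put $\Pi(o)=\mathbb E[K(o|Xs)\mid Z=z]$. Then:*

*(a) The law of $Z$ outside $J$ has relative entropy at most $e^{-ct^2}$ from the corresponding power of $Q_u$.*

*(b) If $z$ is regular and $|J|\le t^{23}$, then $\Pi$ is within negligible $\ell_1$ distance of a probability vector $\Pi^+$ supported on $\mathcal L\cup\{\kappa,\perp\}$. Here $\mathcal L$ is a list of at most $2k$ keys that depends only on $(u,z,s)$.*

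*(c) If in addition $z$ is good and $\kappa\notin\mathcal L$, then $\Pi^+(\kappa)=(\chi+o(1))/(10k)$. Here $\chi\in[0,3]$ depends only on $(u,z,s)$, and $\chi\ge1$ if the block is open.*

*Proof.* Choose all words independently and uniformly. Each codebook property used below holds with probability $1-o(1)$.

**Step 1: secrecy.** Put $\ell(z)=\theta z/(1+u\theta^2z)$, and let $g_u'(z)$ be the derivative of $g(\beta,z)$ in $\beta$ at $\beta=u\theta$. Then
$$\mathbb E_{Q_u}\ell=0,\qquad \mathbb E_{Q_u}\ell^2=\Gamma,\qquad \ell g_u+g_u'=\frac1{2Q_u}.\tag{2}$$
The last identity follows by differentiating $(1+\theta\beta z)g(\beta,z)=\beta+\theta z$.

Take $J=\emptyset$. Given $v$, the density of $Z$ with respect to $Q_u^k$ is $L_v(z)=\prod_i(1+\gamma v_i\ell(z_i))$. Given $\kappa$, it is $L_\kappa=\frac1N\sum_{v\in\mathcal C_\kappa}L_v$.

Apply Jensen's inequality to the $N-1$ untransmitted words, whose densities have mean one. This bounds the expected relative entropy by $\mathbb E\ln(1+L_v(Z)/N)$, where $v$ is the transmitted word. Now $\ln L_v(Z)$ is a sum of $k$ independent terms of size $O(\gamma)$, with total mean $\Gamma t^{10}/2+o(1)$. It exceeds $\Gamma t^{10}/2+t^6$ with probability at most $e^{-ct^2}$. So the expected relative entropy is at most $e^{-ct^2}$, after decreasing $c$.

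Markov's inequality and a union bound over $(u,\kappa)$ give (a) for $J=\emptyset$. Data processing gives it for every $J$.

Call a regular $z$ *good* if $L_\kappa(z)\le1+1/t$ for all $\kappa$. By Pinsker's and Markov's inequalities, the words that are not good have negligible probability.

**Step 2: the tests.** Let $\alpha$ range over $\{0,\pm\theta/(1-\theta^2)\}$, and put $\lambda_\alpha=\sqrt{(\Gamma+\alpha^2)w}$. Thus $\lambda_0=\sqrt{\Gamma w}$, and $\lambda_\alpha=w/(1-\theta^2)$ for $\alpha\ne0$. Fix a compactly supported Lipschitz function $r_\alpha:\mathbb R\to[0,1]$ that vanishes below $\lambda_\alpha+\epsilon/2$ and equals one on $[\lambda_\alpha+3\epsilon/4,\ 2/(1-\theta^2)]$.

Let $\Omega=t^{12}$. For a word $v'$ with $|\overline{v'}|\le\gamma$, put $d_i=v_i'-\overline{v'}+\alpha\gamma$ and define
$$\Psi(\tau,y)=e^{\zeta^2wk/2}\prod_i(1+\zeta d_iy_i),\qquad \zeta=\frac{\tau}{\gamma k},$$
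$$\mathsf T_{v',\alpha}(y)=\int r_\alpha(x)\,\frac1{2\pi \mathrm i}\int_{-\mathrm i\Omega}^{\mathrm i\Omega}e^{-\tau x+\tau^2/(2\Omega)}\,\Psi(\tau,y)\,d\tau\,dx.$$
This is real, by conjugate symmetry. If $|\overline{v'}|>\gamma$, set $\mathsf T_{v',\alpha}=0$. Put
$$K(\kappa'|y)=\frac1{10k}\sum_{v'\in\mathcal C_{\kappa'}}\sum_\alpha \mathsf T_{v',\alpha}(y),$$
and give the remaining weight to $\perp$. On the contour, $|\Psi|\le e^{O(t^{14})}$. There are $e^{O(t^{10})}$ words, so the bound on $\sum_o|K(o|y)|$ follows.

Now let $z$ be regular and $|J|\le t^{23}$. Condition on $Z=z$ and on the transmitted word $v$. Then $Y=Xs$ has independent coordinates. Outside $J$ their means are
$$h_i=h_i^0+\gamma v_is_ig_u'(z_i)+O(\gamma^2),\qquad h_i^0=s_ig_u(z_i).\tag{3}$$
Since $a\mu^2=w$, we have $\sum_id_i^2h_i^2=wk+O(t^{60})$, *whatever $s$ is*. Put $\xi=\langle d,h\rangle/(\gamma k)$. For complex $|\tau|\le2\Omega$, expanding the logarithm gives
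$$\mathbb E\,\Psi(\tau,Y)=\exp\left(\tau\xi+O(|\zeta|^2t^{60}+|\zeta|^3k)\right)=e^{\tau\xi}\left(1+O(t^{-26})\right).$$

Let $\delta=\xi-x$. The expected inner integrand is entire in $\tau$. Move the contour to the vertical segment with real part $-\Omega\delta$ if $|\delta|\le1/2$, and with real part $-\mathrm{sgn}(\delta)\Omega/2$ otherwise. The two horizontal segments contribute $O(\Omega e^{-3\Omega/8})$.

Let $\varphi$ be the $\mathcal N(0,1/\Omega)$ density. In the first case, the vertical segment contributes $(1+o(1))\varphi(\delta)$. In the second case, both its contribution and $\varphi(\delta)$ are $O(\sqrt\Omega\,e^{-\Omega/8})$. Hence
$$\mathbb E\,\mathsf T_{v',\alpha}(Y)=(1+o(1))\,(r_\alpha*\varphi)(\xi)+O(e^{-\Omega/9}).\tag{4}$$

**Step 3: the list.** Call a word $v'$ *listed* for $(u,z,s)$ if one of the following holds:

1. $\langle d,h^0\rangle\ge(\lambda_\alpha+\epsilon/8)\gamma k$ for some $\alpha$;
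2. $\left|\sum_iv_i'v_i''s_ig_u'(z_i)\right|\ge\epsilon k/8$ for some other word $v''$ of the codebook.

For the first kind, write $b=\overline{h^0}$ and $V=\|h^0-b\|^2/k\le1$. Then $V+b^2=w+o(1)$ and
$$\langle d,h^0\rangle=\langle v',h^0-b\rangle+\alpha\gamma kb.$$
By Cauchy–Schwarz, $\sqrt{\Gamma V}+\alpha b\le\lambda_\alpha+o(1)$. By Hoeffding's inequality, a random word is therefore of the first kind with probability at most
$$3\exp\left(-t^{10}(\sqrt\Gamma+\epsilon/9)^2/2\right).$$
The expected number of such words is at most $e^{-ct^{10}}$, so there are $k$ or more with probability at most $e^{-ct^{10}k}$. A union bound covers all $(u,z,s)$.

For the second kind, Hoeffding's inequality and a union bound show that the products $v'v''$ of distinct unordered pairs have mutual inner products at most $t^{60}$ in absolute value. Suppose $P$ pairs satisfy condition 2. Adding their products with suitable signs and using Cauchy–Schwarz gives
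$$P\epsilon k/8\le O(\sqrt k)\sqrt{Pk+P^2t^{60}},$$
so $P=O(1)$.

Thus at most $2k$ words are listed. Let $\mathcal L$ be the set of their keys. If $v'$ is neither listed nor transmitted, then (3) gives $\xi\le\lambda_\alpha+\epsilon/4+o(1)$. By (4), its tests have expectation at most $e^{-ct^{12}}$ in absolute value, which is negligible even when summed over all words.

Each test of the remaining $2k+1$ or fewer words has expectation between $-O(e^{-\Omega/9})$ and $1+o(1)$. Their total weight is thus less than one. Average over the posterior of $v$, delete the negative entries and the keys outside $\mathcal L\cup\{\kappa\}$, and adjust the weight of $\perp$. This gives $\Pi^+$ and proves (b).

**Step 4: the transmitted word.** Call $v$ *typical* for $(u,z,s)$ if $|\overline v|\le\gamma$, $L_v(z)\le Ne^{-t^6}$, and
$$\Big|\langle v,h^0-b\rangle-\gamma\sum_i\ell(z_i)(h_i^0-b)\Big|\le t^{54}.$$
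Under the uniform law weighted by $L_v(z)$, the $v_i$ are independent with means $\gamma\ell(z_i)$. For regular $z$, (2) and Chebyshev's inequality show that $v$ is then typical with probability $1-o(1)$.

The variables $L_v(z)\mathbf 1[v\text{ typical}]$, for $v\in\mathcal C_\kappa$, are independent, are bounded by $Ne^{-t^6}$, and have mean $1-o(1)$. Their average falls $1/t$ below its mean with probability at most $\exp(-e^{t^6}/(2t^2))$. So the average is at least $1-o(1)$ simultaneously for all $u,s,\kappa$ and regular $z$.

For good $z$, the posterior probability that $v$ is typical is therefore $1-o(1)$. Omitting the positions in $J$ does not affect this, since it changes each $L_v$ by a factor $e^{O(\gamma|J|)}=1+o(1)$.

Take $v'=v$ typical. We have $\overline{\ell(z)}=o(1)$ and $b=u\theta s^++o(1)$. So (2) and (3) give
$$\xi=\frac1k\sum_i\frac{s_i}{2Q_u(z_i)}+\alpha b+o(1)=\xi_\alpha+o(1),\qquad \xi_\alpha:=\frac{s^++s^-}{2}+\alpha u\theta s^+.$$
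If $\kappa\notin\mathcal L$, only $v$ contributes non-negligibly to $\Pi(\kappa)$. So (4) gives the formula in (c), with $\chi=\sum_\alpha r_\alpha(\xi_\alpha)$.

Finally, $\xi_0=(s^++s^-)/2$. For $\alpha=u\theta/(1-\theta^2)$, (1) gives $\xi_\alpha=\overline s/(1-\theta^2)+o(1)$. In an open block, one of these two values has $r_\alpha(\xi_\alpha)=1$. ∎

### C. The code

We may assume that $3Bk$ divides $n$, since padding changes $p$ by a vanishing amount. Split the positions into $n_0=n/k$ blocks of length $k$, and split each block into *cells* of length $t$.

A *unit* consists of three disjoint sets of $B$ blocks, called its *parts*. We use $W$ partitions of the blocks into units. Let $\mathcal E$ be the collection of all their units.

**Lemma IV.2.** *There is $W=W(\epsilon)$ such that, for $B\ge W$ and large $n_0$, the partitions can be chosen with the following property. For every function from blocks to $[-1,1]$, in all but $\epsilon|\mathcal E|$ units, its average on each part is within $\epsilon$ of its global average.*

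*Proof.* Choose the partitions independently and uniformly. Rounding with error at most $\epsilon/4$ leaves at most $(5/\epsilon)^{n_0}$ functions to consider. A violation gives a rounded function and at least $\epsilon|\mathcal E|/2$ parts on which it deviates by at least $\epsilon/2$ in the same direction. There are at most $2^{3|\mathcal E|}\le2^{n_0}$ families of parts.

A fixed such family consists of $W$ independent samples without replacement, of total size at least $\epsilon Wn_0/6$. By Hoeffding's inequality it deviates in this way with probability at most $2\exp(-\epsilon^3Wn_0/48)$. A union bound finishes the proof for large $W$. ∎

The blocks in the first two parts of a unit are its *carriers*. The third part is its *target*, which has $M=Bk/t$ cells.

**Code construction:** Give each message a sign $u_b(m)$ for each block $b$. Give it also a label, from an alphabet of size $\lceil2/\epsilon\rceil$, for each unit. We require that any two messages agree in a fraction $1/2\pm\epsilon$ of their signs and in at most a fraction $\epsilon$ of their labels. Two random assignments violate this with exponentially small probability, so a random choice works at every sufficiently small rate.

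**Encoding:** To send $m$, Alice first draws, independently:

- a word $X^0$ with independent bits, of mean $u_b(m)\theta$ in block $b$;
- a uniform *identifier* $\iota_e\in\{0,1\}^t$ for each unit $e$;
- for each unit and each of its carriers, a *pointer* to a uniform cell of the unit's target.

The *piece* of a carrier for unit $e$ consists of the label of $m$ at $e$, the identifier $\iota_e$, the pointer, and the *content* of that cell in $X^0$. The key of a block is the list of its $W$ pieces, with a dummy piece for each unit in which it is a target block. For large $t$ there are at most $2^{3Wt}$ possible keys.

Let $J_b$ be the union of the cells in block $b$ to which some pointer points. In each block, Alice independently makes a block transmission with sign $u_b(m)$, the block's key, and $X_{J_b}=X^0_{J_b}$. Let $\Xi$ denote all identifiers, pointers, and contents of pointed cells. Given $\Xi$, the blocks are independent.

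**The vote of a unit:** Fix two messages $m,m'$. Let $\mathcal A$ and $\mathcal D$ be the sets of blocks where their signs agree and disagree. The vote of a unit $e$ is a function of its target's received bits $y$ and of one output $o_b\in\mathcal K\cup\{\perp\}$ from each carrier.

Assign the first part of the unit to the lexicographically smaller message, and the second part to the other. A *claim* for a message is a piece for $e$ that is output by that message's part and bears that message's label.

Group the claims for a message by identifier, keeping only those that name cells in $\mathcal D$. If a group names a cell more than once, keep its first claim for that cell. Call each resulting group a *class*. A class is *strong* if it has at least $k^3$ cells and the mean of $\overline{xy}$ over them exceeds $\mu-\theta+\epsilon$. Here $x$ is the claimed content, and the bar averages over the cell.

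A class for $m$ with contents $x$ *beats* a class for $m'$ with contents $x'$ if the sum of $u(m)\,\overline{xx'y}$ over their common cells is positive. The reverse relation uses $u(m')=-u(m)$, so two classes cannot beat each other.

Put $\sigma_*=(1-a)(1-\mu)/a$. The unit uses the first of these rules that applies, and abstains if none does.

1. If exactly one message has a claim with $\overline{xy}>\theta+\epsilon$, vote for it.
2. Let $\nu$ be the mean of $u(m)y$ over the target's positions in $\mathcal D$. Vote for $m$ if $\nu>\theta\sigma_*$, and for $m'$ if $\nu<-\theta\sigma_*$.
3. Vote for a message that has a strong class beating every strong class of the other message.

**Decoding:** Record a vote for $m$ as $+1$, a vote for $m'$ as $-1$, and an abstention as $0$. Bob computes
$$F_e=\sum_{(o_b)}\mathrm{vote}_e\big((o_b),Y\big)\prod_{b\text{ carrier of }e}K(o_b|Y_b).$$
He says that $m$ defeats $m'$ if $\sum_eF_e>0$. He outputs the message that defeats all others, if there is one.

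### D. Analysis of one unit

Fix the transmitted message $m$ and a competitor $m'$. We may assume that $S$ is a deterministic function of $Z$.

Call a block *flawed* if $Z_b$ is not regular or $|J_b|>t^{23}$. Given $(\Xi,Z)$, consider the following *surrogate experiment* for unit $e$:

- each carrier independently outputs a sample from the vector $\Pi_b^+$ of Lemma IV.1, or $\perp$ if it is flawed;
- the target's bits are drawn independently of these outputs, from their true conditional law.

Let $f_e$ be the probability that the resulting vote is not for $m$. Since the blocks are independent given $(\Xi,Z)$,
$$\mathbb E[F_e\mid\Xi,Z]\ge1-2f_e-\varrho_e,\qquad \varrho_e=\prod_{b\text{ carrier of }e}\left(1+\eta+2e^{t^{15}}\mathbf 1[b\text{ flawed}]\right)-1,\tag{5}$$
where $\eta$ is the negligible bound from Lemma IV.1(b).

Let $\mathbb P$ be the true law of $(\Xi,Z)$. Let $\mathbb Q$ be the law obtained when $Z$ is instead the $\mathrm{BSC}(q)$ image of $X^0$. Under $\mathbb Q$, the word $Z$ has independent bits and is independent of the identifiers and pointers. Given $Z=z$, the bits of $X^0$ are independent with means $g_u(z_i)$.

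Given $z$ and $s$, call a unit *clean* if $z$ is good on all its blocks and each target cell has a fraction $a\pm t^{-1/4}$ of clear positions. Call it *fair* if the labels of $m$ and $m'$ differ there and the conclusion of Lemma IV.2 holds there for three functions: the indicator of $\mathcal A$, the block average of $s$, and the indicator of being open.

We need one numerical fact.

**Lemma IV.3.** *If $\sigma\le\sigma_*$, $\sigma'\le1$ and $(\sigma+\sigma')/2\le\sqrt{\Gamma w}$, then $a\sigma+(1-a)\sigma'\le\mu-w$.*

*Proof.* The right side equals $2\theta(1-\theta)/(1+\theta^2)$. The left side is at most
$$a\sigma_*+1-a=\frac{(1-\theta)(1+\theta^3)}{1+\theta^2}.$$
This suffices for $\theta\ge0.62$, because then $1+\theta^3-2\theta=(\theta-1)(\theta^2+\theta-1)\le0$.

The left side is also at most $(1-\theta^2)\sqrt{\Gamma w}+\theta^2\sigma_*$. After multiplying by $(1+\theta^2)/\theta$, the required inequality becomes
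$$\theta\sqrt{2(1-\theta^2)}\le(1-\theta)\left(2-\theta(1-\theta)\frac{1-\theta^2}{1+\theta^2}\right).$$
For $\theta\le0.62$ the left side is below $0.69$. The right side is at least $0.5\cdot1.75$ for $\theta\le0.5$, and at least $0.38\cdot1.85>0.70$ for $0.5\le\theta\le0.62$. ∎

**Lemma IV.4.** *If $\epsilon$ is small enough in terms of $\theta$ and $\Delta$, then every clean and fair unit has $\mathbb E_{\mathbb Q}[f_e\mid Z=z]=o(1)$.*

*Proof.* Draw $\Xi$ from $\mathbb Q(\cdot|z)$ and run the surrogate experiment. We first establish three events, each of probability $1-o(1)$.

**(i) Forgeries are known to James.** Let $\mathcal L_e$ be the set of pieces for $e$ that occur in the carriers' lists. It is determined by $(z,s)$ and has size $k^{O(1)}$. With probability $1-o(1)$, no piece in $\mathcal L_e$ has identifier $\iota_e$. Each block receives at most $2W$ pointers on average, so with probability $1-o(1)$ no carrier is flawed either.

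By Lemma IV.1(b), all claims for $m'$ then lie in $\mathcal L_e$, and all claims with identifier $\iota_e$ are true. Moreover, no carrier's own key is in its list.

**(ii) Forgeries satisfy two inequalities.** Consider a target cell. If it is pointed to, its bits are those of $X^0$, which are independent with means $g_u(z_i)$. Otherwise, given $\Xi$ and the block's word $v$, its bits are independent with means $g_u(z_i)+O(\gamma)$. By Hoeffding's inequality and a union bound, on every target cell
$$\overline{fX}=\overline{f\,g_u(z)}+o(1)\qquad\text{for } f\in\{1,\ s,\ x's\},\tag{6}$$
where $x'$ ranges over the contents occurring in $\mathcal L_e$.

On each cell, $ug_u\in\{0,\mu\}$ has average $\theta+o(1)$. Hence
$$\overline{x'y}\le\theta+o(1).\tag{7}$$
Also $1+ux's\ge0$ and $\mu-ug_u\ge0$, so (6) gives $\overline{(1+ux's)(\mu-uX)}\ge-o(1)$. Expanding and using $s=Xy$, we get
$$\overline{x'y}\le\mu-\theta+\mu u\,\overline{Xx'y}+o(1).\tag{8}$$

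**(iii) True claims form a representative sample.** By fairness, either the part assigned to $m$ has at least $\epsilon B$ open blocks, or the target has at most $3\epsilon B$ open blocks. Call the first alternative the *open case* and its failure the *closed case*.

In the open case, let $G$ be the set of cells named by true claims. Condition on $X^0$, on the identifiers, and on all pointers except those that $m$'s part holds for unit $e$. Condition also on the outputs of the part assigned to $m'$, which are independent of those remaining pointers.

The carriers in $m$'s part now act independently. By Lemma IV.1(c), carrier $b$ makes a true claim about any given cell with probability $(\chi_b+o(1))/(10kM)$. Each cell therefore lies in $G$ with probability $(1+o(1))\pi$, where
$$\pi=\frac{\sum_b\chi_b}{10kM}\in\left[\frac{\epsilon t}{10k^2},\ \frac{t}{k^2}\right].$$
These events are negatively associated.

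Take any set of at least $k^3$ cells and any function from it to $[-1,1]$, both fixed by the conditioning. Except with negligible probability, $G$ contains a fraction $(1+o(1))\pi$ of the set, and the function's mean on that intersection is within $o(1)$ of its mean on the set.

Apply this to the target's cells in $\mathcal A$, and to those in $\mathcal D$, with the function $\overline s$. Apply it also to every class for $m'$ with at least $k^3$ cells, with the function $\overline{x'sg_u(z)}$. There are at most $B$ such classes.

**The vote.** Assume that (i)–(iii) hold. On the target, let $\rho_A$ and $\rho_D$ be the means of $s$ over $\mathcal A$ and $\mathcal D$. Let $\sigma$ and $\sigma'$ be its means over the clear and blurred positions of $\mathcal D$. Fairness, regularity and (6) give
$$\rho_A+\rho_D\ge\mu+2\Delta-O(\epsilon),\qquad \rho_D=a\sigma+(1-a)\sigma'+o(1),\qquad \nu=\theta\sigma+o(1).\tag{9}$$
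In the closed case we also have
$$\rho_A\le w+O(\epsilon),\qquad \frac{\sigma+\sigma'}2\le\sqrt{\Gamma w}+O(\epsilon).\tag{10}$$

By (7), rule 1 does not vote for $m'$. Suppose it does not vote for $m$ either. Then $\rho_A\le\theta+O(\epsilon)$. In the closed case this follows from $w\le\theta$. In the open case it follows from (iii), since true claims have $\overline{xy}=\overline s$. Hence
$$\rho_D\ge\mu-\theta+\Delta.\tag{11}$$
Since $\sigma'\le1$ and $\mu-\theta-(1-a)=-a\sigma_*$, we get $\sigma\ge-\sigma_*+\Delta/2$. So rule 2 does not vote for $m'$.

Suppose rule 2 does not vote for $m$ either. Then $\sigma\le\sigma_*+o(1)$. In the closed case, (10) and Lemma IV.3 would give $\rho_A+\rho_D\le\mu+O(\epsilon)$, contradicting (9). So we are in the open case.

The class with identifier $\iota_e$ has at least $\pi M/3\ge k^3$ cells. By (iii) and (11), it is strong. Take any strong class for $m'$. By (6) and (iii), the mean of $\overline{x'y}$ over the cells common to the two classes is at least $\mu-\theta+\epsilon-o(1)$. By (8), the mean of $u\,\overline{Xx'y}$ over those cells is positive. The true class thus beats every strong class for $m'$, and rule 3 votes for $m$. ∎

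### E. Completing the proof

The encoding and James's observation are generated from $O(n)$ independent variables. Each of $\varrho_e$, $f_e$ (for fixed $z,s$), and the indicator of cleanness depends on at most $k^{O(1)}$ of them. Each variable affects at most $k^{O(1)}$ units.

By McDiarmid's inequality, the average over units of such a quantity, if it is bounded by $A\ge1$, deviates from its mean by $\epsilon/2$ with probability at most $\exp(-n/(A^2k^{O(1)}))$. The same holds under $\mathbb Q$ given $Z$. Below, "exponentially small" allows an exponent that depends on $t$.

*The terms $\varrho_e$.* If $j$ given blocks all have $|J_b|>t^{23}$, they receive more than $jt^{22}$ pointers. This has probability at most $e^{-jt^{22}}$. Given $\Xi$, the blocks with $|J_b|\le t^{23}$ are irregular independently, each with probability at most $e^{-t^{19}}$. So $j$ given blocks are all flawed with probability at most $(2e^{-t^{19}})^j$.

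Expanding the product in (5) shows that $\mathbb E\varrho_e$ is negligible. Hence the average of $\varrho_e$ is at most $\epsilon$, except with exponentially small probability.

*The terms $f_e$.* Under $\mathbb Q$, each unit is clean with probability $1-o(1)$. So at most a fraction $\epsilon$ of the units are not clean, except with probability $\exp(-n/k^{O(1)})$. For every $(z,s)$, at most a fraction $4\epsilon$ are not fair. Lemma IV.4 and concentration given $Z$ now yield
$$\mathbb Q\left(\overline f>7\epsilon\right)\le\exp\left(-n/k^{O(1)}\right),$$
where $\overline f$ is the average of $f_e$ over units.

The variable $\Xi$ has the same law under $\mathbb P$ and $\mathbb Q$. Under $\mathbb P$ and given $\Xi$, the quantity $\ln(d\mathbb P/d\mathbb Q)$ is a sum of independent terms, one per block. Each is bounded by $O(\gamma k)$ and has mean at most $e^{-ct^2}$, by Lemma IV.1(a). The sum is thus at most $2e^{-ct^2}n$, except with exponentially small probability. Since $e^{-ct^2}$ is negligible, $\mathbb P(\overline f>7\epsilon)$ is exponentially small once $t$ is large.

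*The terms $F_e$.* Take $\epsilon\le1/30$. By (5), the average of $\mathbb E[F_e|\Xi,Z]$ is at least $1/2$, except with exponentially small probability. Given $(\Xi,Z)$, the blocks of $Y$ are independent. Each lies in $W$ units, and $|F_e|\le e^{2Bt^{15}}$. So McDiarmid's inequality gives $\sum_eF_e>0$, except with exponentially small probability.

Thus $m$ fails to defeat $m'$ with probability at most $2^{-c_tn}$, where $c_t>0$ does not depend on the messages, the rate, or James's strategy. For any sufficiently small rate below $c_t$, a union bound over $m'$ proves Theorem III.1. ∎

## V. Proof of Theorem III.2

### A. Intuition

James generates a decoy $(m',X',Z')$, with $Z'$ coupled to his observation $Z$. He computes a vector $T$ that treats $(m,Z)$ and $(m',Z')$ symmetrically, and plays $S=X'T$. Bob receives $XX'T$, which does not reveal which message is the decoy.

The cost is small when $T$ predicts both $X$ and $X'$ well. We couple $Z$ and $Z'$ one coordinate at a time, which reduces the cost for an arbitrary code to a single-letter quantity.

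### B. The single-letter inequality

Let $\omega$ be uniform on $[0,1]$. Put $z(\beta,\omega)=1$ if $\omega<(1+\theta\beta)/2$, and $z(\beta,\omega)=-1$ otherwise. Define
$$\rho(\beta,\beta')=\tfrac12\,\mathbb E\left|g(\beta,z(\beta,\omega))+g(\beta',z(\beta',\omega))\right|.$$

**Lemma V.1.** *If $\beta,\beta'\in[-1,1]$ are independent and identically distributed, then $\mathbb E\rho(\beta,\beta')\ge\mu/2$.*

*Proof.* Put $\phi(b)=\max\{0,\ b-\frac\mu2(1+b^2)\}$. This function vanishes on $[0,\theta]$ and increases on $[\theta,1]$. We claim that
$$\rho(\beta,\beta')\ge\frac\mu2(1+\beta\beta')+\mathrm{sgn}(\beta\beta')\,\phi(\min\{|\beta|,|\beta'|\}).\tag{12}$$
The last term equals $\int_0^\infty j_r(\beta)j_r(\beta')\,dr$, where $j_r(\beta)=\mathrm{sgn}(\beta)\mathbf 1[\phi(|\beta|)>r]$. Both it and $\beta\beta'$ have nonnegative expectation, so (12) implies the lemma.

Both sides of (12) are unchanged by swapping the arguments or negating both. So assume $\beta\ge|\beta'|$. Replace the absolute value in the definition of $\rho$ by multiplication by $1$, or by $z(\beta,\omega)$. This gives two lower bounds:
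$$\rho_1=\frac{\beta+\beta'}2,\qquad \rho_2=\theta+\frac\theta2(\beta-\beta')\,g(\beta',-1).$$

If $\beta'\ge\theta$, then $\rho_1$ exceeds the right side of (12) by $(\beta-\beta')(1-\mu\beta')/2\ge0$.

If $\beta'<\theta$, the last term of (12) is nonpositive. Let $\beta_1\in[|\beta'|,1]$ solve $\beta_1+\beta'=\mu(1+\beta_1\beta')$. For $\beta\ge\beta_1$ we have $\rho_1\ge\frac\mu2(1+\beta\beta')$, which proves (12). At $\beta=\beta_1$ we have $g(\beta,-1)+g(\beta',-1)=0$, and hence $\rho_2=\rho_1$.

Both $\rho_2$ and the right side of (12) are affine in $\beta$ on $[|\beta'|,1]$. It therefore remains to compare them at $\beta=b:=|\beta'|$.

- If $\beta'=b$, then $\rho_2=\theta\ge\frac\mu2(1+b^2)$.
- If $\beta'=-b$ and $b\le\theta$, then $\rho_2=\theta(1-b^2)/(1+\theta b)\ge\frac\mu2(1-b^2)$.
- If $\beta'=-b$ and $b>\theta$, then $\rho_2=g(b,1)-b\ge\mu-b$, which is the right side of (12). ∎

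Equality holds in Lemma V.1 when $\beta$ is uniform on $\{\pm\theta\}$. These are the biases used in Section IV.

### C. The attack

Write $1-2p=\mu/2-\Delta$ with $\Delta>0$. In this section $o(1)$ refers to $n\to\infty$, uniformly over codes. For now, suppose James knows $m$.

Let $\omega=(\omega_1,\dots,\omega_n)$ be independent uniform variables. For every message $m$, define recursively
$$\beta_i^m=\mathbb E\left[X_i\mid m,\ Z_{<i}=Z^m_{<i}\right],\qquad Z_i^m=z(\beta_i^m,\omega_i).$$
Then $Z^m$ has the law of James's view under $m$. James samples $\omega$ conditioned on $Z^m=Z$. As a result, $m$ and $\omega$ are independent, and given both, $X$ has its posterior law given $(m,Z^m)$.

Round each $\beta_i^m$ to a point $\hat\beta_i^m$ of a fixed finite grid $\mathcal G\subset[-1,1]$. Given a second message $m'$, James draws $X'$ from the posterior given $(m',Z^{m'})$. He sets
$$T_i=\mathrm{sgn}\left(g(\hat\beta_i^m,Z_i^m)+g(\hat\beta_i^{m'},Z_i^{m'})\right),$$
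where ties are resolved as $+1$. For $\beta,\beta'\in\mathcal G$, let $\psi(\beta,\beta')$ be the expectation of
$$g(\beta',z')\,\mathrm{sgn}\big(g(\beta,z)+g(\beta',z')\big),$$
where $z=z(\beta,\omega_1)$ and $z'=z(\beta',\omega_1)$. Then $\psi(\beta,\beta')+\psi(\beta',\beta)=2\rho(\beta,\beta')$. Put
$$\overline\psi=\frac1n\sum_i\psi(\hat\beta_i^m,\hat\beta_i^{m'}).$$

**Lemma V.2.** *If the grid is fine enough, then for fixed $m,m'$ we have $\overline{X'T}\ge\overline\psi-\Delta/2$ with probability $1-o(1)$.*

*Proof.* Let $\mathcal F_j$ be generated by $\omega_1,\dots,\omega_j$. Write $\beta_j=\beta_j^{m'}$ and $g_j=g(\beta_j,Z_j^{m'})=\mathbb E[X_j'|\mathcal F_j]$. For $i<j$,
$$\mathbb E\left[T_iT_j(X_i'-g_i)(X_j'-g_j)\right]=\mathbb E\left[T_iT_j\,\mathrm{Cov}(X_i',X_j'\mid\mathcal F_j)\right].$$

Write $\mathbb E[X_i'\mid\mathcal F_{j-1},X_j']=c_0+c_1X_j'$. The observation channel is memoryless, so the same formula holds with $\mathcal F_j$ in place of $\mathcal F_{j-1}$. The conditional covariance above is thus $c_1(1-g_j^2)$, while
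$$\delta_{ij}:=\mathbb E[X_i'|\mathcal F_j]-\mathbb E[X_i'|\mathcal F_{j-1}]=c_1(g_j-\beta_j).$$
The formula for $g$ gives $1-g_j^2\le\frac2\theta|g_j-\beta_j|$. The $\delta_{ij}$ are martingale increments, so $\sum_j\mathbb E\delta_{ij}^2\le1$. By Cauchy–Schwarz,
$$\mathbb E\Big(\sum_iT_i(X_i'-g_i)\Big)^2\le4n+\frac4\theta n^{3/2}.$$
Hence $\overline{X'T}-\frac1n\sum_iT_ig_i$ tends to zero in probability.

By martingale concentration, we may next replace $T_ig_i$ by its conditional mean given $\mathcal F_{i-1}$. Both $g$ and the law of the observations are Lipschitz in the biases. So this conditional mean is within $\Delta/4$ of $\psi(\hat\beta_i^m,\hat\beta_i^{m'})$ when the grid is fine enough. ∎

**Choosing the decoy.** Fix $\omega$ and a large integer $r$. Regard $V_i=\hat\beta_i^m$ as a function of the uniform message. There is a set $\mathcal I=\mathcal I(\omega)$ of at most $r$ coordinates such that
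$$\frac1{n^2}\sum_{i,j}I(V_i;V_j\mid V_{\mathcal I})\le\frac{\log|\mathcal G|}{r}.\tag{13}$$
To see this, draw coordinates $i_1,i_2,\dots$ independently and uniformly. The averaged entropies $H(V_{i_{l+1}}|V_{i_1},\dots,V_{i_l})$ lie in $[0,\log|\mathcal G|]$. Their successive differences are averages of the left side of (13), so one of the first $r$ differences is small enough.

James chooses $m'$ uniformly among the messages that have the same value of $V_{\mathcal I}$ as $m$. Given $(\omega,V_{\mathcal I})$, the messages $m$ and $m'$ are then independent and identically distributed. This has three consequences.

1. By Lemma V.1, the conditional mean of $\overline\psi$ is at least $\mu/2$. By (13) and Pinsker's inequality, its expected conditional variance is $O(\sqrt{\log|\mathcal G|/r})$. So for large $r$, we have $\overline\psi\ge\mu/2-\Delta/2$ with probability at least $0.98$.
2. The law of $(\omega,m,m')$ has a density, with respect to the law under which they are independent, whose second moment is at most $|\mathcal G|^r$. By Cauchy–Schwarz, the conclusion of Lemma V.2 still holds with probability $1-o(1)$.
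3. The probability that $m=m'$ is at most $|\mathcal G|^r/|\mathcal M|$.

The joint law is invariant under exchanging $(m,X)$ with $(m',X')$, and this exchange leaves $T$ unchanged. So for large $n$ and $|\mathcal M|$, the event
$$m\ne m',\qquad \overline{X'T}\ge1-2p,\qquad \overline{XT}\ge1-2p$$
is invariant under the exchange and has probability at least $0.9$.

James plays $S=X'T$ whenever his budget allows it. On the event above, Bob receives $XX'T$, so he outputs $m$ and $m'$ with equal probability. His error probability is therefore at least $0.45$.

**Removing James's knowledge of the message.** Let $\varepsilon$ be the code's worst-case average error probability. Since $p>p^*(q)>q$, flipping bits independently with probability $q$ is within budget with probability $1-o(1)$. Under that attack, $(m,Y)$ has the same law as $(m,Z)$. Hence $\mathrm{Dec}(Z)=m$ with probability at least $1-\varepsilon-o(1)$.

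James runs the attack above with $\mathrm{Dec}(Z)$ in place of $m$. This gives $\varepsilon\ge0.45-\varepsilon-o(1)$, and so $\varepsilon\ge1/5$ for large $n$. ∎

*Proof of Corollary III.3.* For achievability, write each $F_e$ as a multilinear polynomial in the bits of $Y$. Bob evaluates it at his noisy bits divided by $1-2q'$. This preserves its conditional mean given $(\Xi,Z)$. It also remains a bounded function of the unit's blocks, which is all that the last step of Section IV-E needs.

For the converse, the extra noise does not disturb the symmetry between $m$ and $m'$. James recovers $m$ by passing $Z$ through a $\mathrm{BSC}(q')$ before applying Bob's decoder. ∎

## VI. Conclusions

We determined the threshold for positive rate over the myopic bit-flip channel with stochastic encoding. Together with [1], this gives three regimes. The capacity is $1-H(p)$ for $p<q$, it is positive for $q\le p<p^*(q)$, and it is zero for $p>p^*(q)$.

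We have not determined the value of the capacity in the middle regime, or treated the single point $p=p^*(q)$. The rates obtained here are very small, and the decoder is not efficient. It is also open whether coupled decoys and signed decoding give matching thresholds for general myopic channels.
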